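\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\vect}[1]{\langle #1\rangle}
\newcommand{\cc}{{}^\frown}

\begin{document}

\title[Dividing lines and generic submodules]{Dividing lines in vector spaces with a dense-codense generic submodule}
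\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a geometric theory $T$ of vector spaces whose algebraic closure is the linear span, and its expansion $T^G$ by a dense-codense generic submodule. We prove that $T$ and $T^G$ exhibit the same self-similar bounded Horn patterns, over every subring and in every characteristic. In particular the expansion preserves NSOP$_n$ for all $n$, NSOP and $n$-dependence. We give examples showing that the theorem fails if either the Horn condition or the bound is removed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the expansions introduced by Berenstein, d'Elb\'ee and Vassiliev in \cite{BDV}. One starts with a theory $T$ of vector spaces over a field $\FF$, with additional structure that does not enlarge the algebraic closure, and names a dense and codense submodule $G$ over a subring $R$ of $\FF$. We ask which combinatorial configurations can occur in the resulting theory $T^G$ without occurring in $T$.

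It is proved in \cite{BDV} that stability, NIP, NTP$_1$, NTP$_2$ and NSOP$_1$ pass from $T$ to $T^G$, and it is asked there whether the same holds for $n$-dependence and for NSOP$_n$ with $n\geq 3$. Ahn, Kim, Lee and Lee \cite{AKLL} added NATP to the list, and NSOP$_3$ now follows from Chernikov's theorem that SOP$_2$ and SOP$_3$ coincide \cite{Ch}. The strongest result we know of is due to J.~Kim \cite{Kim}. When $R$ is a \emph{subfield} and the characteristic is zero, he proves preservation for a class of dividing lines given by positive configurations and generalized indiscernibles. His class includes NCTP, NBTP, NPM$^{(k)}$, NFOP$_k$ and NIP$_k$. The properties NSOP and NSOP$_n$ for $n\geq 4$ are not on his list, and Bailetti \cite{Ba} has shown that positive patterns cannot describe them.

In Section \ref{sec:basics} we describe types in $T^G$ in terms of two reducts: the original structure, and the vector space with its submodule, which is stable. This is a version of the quantifier elimination of \cite{BDV}, in the spirit of the fusions of \cite{KTW}. We prove it again because we allow any characteristic.

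In Section \ref{sec:patterns} we define patterns. They are a variant of the straightly definable properties of \cite{Sh,Ba,DM} in which the constraints may quantify over several variables. We call a pattern self-similar if it absorbs lexicographic products; a related notion for Fra\"iss\'e classes appears in \cite{GP}. We show that a self-similar pattern of $T^G$ already occurs in $T$ if its constraints are imposed only on linearly independent tuples. This step plays the role of the $n$-variable theorem of \cite{Kim}, but uses no indexed indiscernibles.

In Section \ref{sec:preservation} we remove the linearly dependent exceptions and obtain the main result, Theorem \ref{main}: \emph{$T$ and $T^G$ exhibit the same self-similar bounded Horn patterns.} The question from \cite{BDV} therefore has a positive answer in full. To our knowledge, the preservation of NSOP$_n$ for $n\geq4$, of NSOP and of NPM is new for every $R$. We also obtain the four properties quoted from \cite{Kim} for arbitrary subrings, although we do not compare the two general frameworks.

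One would like \emph{all} self-similar patterns to transfer. Section \ref{sec:examples} shows that this is false, already for $\FF=\mathbb C$ and $R=\mathbb Z$. A single non-Horn constraint can destroy preservation, and so can Horn constraints in unboundedly many variables.

\section{The expansion: back-and-forth and first properties}\label{sec:basics}

Fix a field $\FF$ of any characteristic and a subring $R$, with fraction field $\hat R\subseteq\FF$. Let $\cL_0$ be the language of $\FF$-vector spaces. Let $T$ be a complete theory of infinite $\FF$-vector spaces in a language $\cL\supseteq\cL_0$, which eliminates $\exists^\infty$ and satisfies $\acl=\spn$. Spans are over $\FF$ unless we say otherwise. Put $\cL_G=\cL\cup\{G\}$, $\cL_1=\cL_0\cup\{G\}$ and $G_{\vec\lambda}=\lambda_1G+\dots+\lambda_nG$. We add to $T$ the following axioms on a pair $(V,G)$.
\begin{enumerate}[label=(\Alph*)]
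\item $G$ is an $R$-submodule of $V$.
\item If $\vec\lambda\in\FF^n$ is $\hat R$-linearly independent, $\vec g\in G^n$ and $\vec\lambda\cdot\vec g=0$, then $\vec g=0$.
\item For $r\in R\setminus\{0\}$, every infinite $\cL$-definable subset of $V$ meets $rG$.
\item No infinite $\cL$-definable subset of $V$ is covered by finitely many translates of sets $G_{\vec\lambda}$.
\end{enumerate}
Up to naming some definable sets, these are the axioms of \cite[Section 3]{BDV}. To see that they are consistent, build an elementary $\omega$-chain in which each stage adds two elements to every infinite definable set, all independent over the previous stage. Put one element of each pair in a set $H$, and let $G=\spn_{\hat R}(H)$. The elements of $H$ give (C) and the others give (D). Throughout, $T^G$ denotes an \emph{arbitrary completion} of the axioms and $(V,G)$ a monster model.

We write $\tp_1$ and $\dcl_1$ for types and definable closure in $\cL_1$. The $\cL_1$-reduct is an abelian structure, so it is stable \cite[Section 4.2]{Wa}. A family of tuples is \emph{independent over $C$} if all its coordinates together are linearly independent modulo $\spn(C)$. Since $\acl=\spn$, the $\cL$-type over $C$ of such a family has a realization that is independent over any given small set.

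Let $W=\spn(G)$ and $G^{\rm div}=\bigcap_{r\neq0}rG$. The latter is an $\hat R$-vector space. By (C), (D) and saturation, a non-algebraic $\cL$-type in one variable over a small set $B$ is realized in $G^{\rm div}$, and is also realized outside $\spn(B)+W$.

\begin{defn}
A subspace $A$ of $V$ is \emph{closed} if $A\cap W=\spn(A\cap G)$.
\end{defn}

These are the $G$-independent subspaces of \cite{BDV}.

\begin{lem}\label{closed}
Below, $\vec\lambda$ ranges over $\hat R$-independent tuples and $\vec g,\vec h$ over tuples from $G$.
\begin{enumerate}
\item If $\vec\lambda\cdot\vec g\in\spn(\vec h)$, then each $g_i$ lies in $\spn_{\hat R}(\vec h)$.
\item A subspace $A$ is closed if and only if $\vec\lambda\cdot\vec g\in A$ always implies $\vec g\subseteq A$. Hence $\cL_1$-elementary maps preserve closedness, and every set $X$ lies in a least closed subspace $\vect X\subseteq\dcl_1(X)$.
\item If $B$ is closed and $\vec a$ is finite, then $\vect{B\vec a}$ has finite dimension over $B$.
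\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $\vec\lambda\cdot\vec g=\vec\mu\cdot\vec h$ and extend $\vec\lambda$ to a basis of $\spn_{\hat R}(\vec\lambda,\vec\mu)$. Expand $\vec\mu$ in this basis, clear denominators and apply (B).

(2) One direction follows from (1). The other holds because every element of $W$ has the form $\vec\lambda\cdot\vec g$. For the last sentence, note that by (B) the tuple $\vec g$ is $\cL_1$-definable from $\vec\lambda\cdot\vec g$.

(3) It suffices to treat one element $a$. If $a\notin B+W$, then $B+\FF a$ is closed. Otherwise $a\in B+\spn(\vec g)$ for some $\vec g$, and this subspace is closed.
\end{proof}

The next lemma says that the two reducts do not constrain each other on independent tuples. The idea of shifting by divisible elements comes from \cite{BDV}.

\begin{lem}\label{shift}
Let $B$ be small and closed. Let $\vec a$ be a finite tuple, independent over $B$, such that $A=B+\spn(\vec a)$ is closed. If $q$ is the $\cL$-type over $B$ of an independent tuple of the same length, then $q\cup\tp_1(\vec a/B)$ is consistent.
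\end{lem}

\begin{proof}
After an invertible affine change of variables over $B$, we may assume that $\vec a=\vec g\,\vec u$. Here $\vec g\subseteq G$ is a basis of $A\cap W$ over $B\cap W$, and $\vec u$ is independent over $B+W$. Take $\vec c\models q$ independent over $A$ and realize $\tp_\cL(\vec c-\vec a/A)$ one coordinate at a time. We obtain $\vec d\subseteq G^{\rm div}$ independent over $A$, and $\vec e$ independent over $A+W$, with $(\vec g+\vec d,\vec u+\vec e)\models q$.

Choose a basis $E\subseteq G$ of $W$ containing $\vec g$, $\vec d$ and a basis of $B\cap W$. By Lemma \ref{closed}(1), $G\subseteq\spn_{\hat R}(E)$. Extend $E$ to a basis of $V$ containing $\vec u$, $\vec e$ and a basis of $B$. Let $h$ be the linear map that sends $\vec g$ to $\vec d$, sends $\vec u$ to $\vec e$, and kills the other basis vectors. Then $h^2=0$, $h(B)=0$ and $h(G)\subseteq\spn_{\hat R}(\vec d)\subseteq G$. So $1+h$ is an $\cL_1$-automorphism over $B$, with inverse $1-h$. It sends $\vec a$ to a realization of $q$.
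\end{proof}

\begin{prop}\label{types}
A bijection between small closed sets that is both $\cL$-elementary and $\cL_1$-elementary is $\cL_G$-elementary.
\end{prop}

\begin{proof}
We check the back-and-forth property. Let $\sigma:B\to B'$ be such a map, let $c\in V$, and let $\vec a$ be a basis of $\vect{Bc}$ over $B$. Any realization of $\sigma(\tp_1(\vec a/B))$ is independent over $B'$ and spans a closed set with $B'$. By Lemma \ref{shift}, one of them also realizes $\sigma(\tp_\cL(\vec a/B))$. This extends $\sigma$ to $\vect{Bc}$.
\end{proof}

For a global stable type $p$, we write $p^{(m)}$ for the type of $m$ elements of a Morley sequence in $p$. It is invariant under permutations of these elements.

\begin{lem}\label{morley}
Let $M\prec(V,G)$ be small and let $p$ be a global $\cL_1$-type that does not fork over $M$. Assume that $b\models p|M$ is independent over $M$ and that $M+\spn(b)$ is closed. If $B\supseteq M$ is small and closed and $\vec b\models p^{(m)}|B$, then $\vec b$ is independent over $B$ and $B+\spn(\vec b)$ is closed.
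\end{lem}

\begin{proof}
By induction we may assume $m=1$. We use that $p$ is finitely satisfiable in $M$. Let $\lambda$ be a linear form and $\beta\in B$. If $\lambda(b)=\beta$, then $\beta\in M$, so $\lambda=0$. If $\lambda(b)+\beta\in G_{\vec\mu}$, choose a tuple $b'$ from $M$ with $\lambda(b')+\beta\in G_{\vec\mu}$. Then
\[\lambda(b)+\beta=\lambda(b-b')+(\lambda(b')+\beta).\]
Both summands lie in $W$. The first lies in the closed set $M+\spn(b)$ and the second in $B$, so each is spanned by elements of $G\cap(B+\spn(b))$.
\end{proof}

\section{Patterns and their generic realizations}\label{sec:patterns}

\begin{defn}
A \emph{pattern} $\Pi$ consists of
\begin{itemize}
\item a set of relation \emph{symbols} of bounded arity;
\item a nonempty set of \emph{points}, and a set of \emph{facts} $S(v_1,\dots,v_r)$ about them;
\item a set of \emph{clauses}, which are finite disjunctions of atoms $S(x_1,\dots,x_r)$ and negated atoms.
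\end{itemize}
The arguments of a fact or an atom are always pairwise distinct, and equality is not used.

Fix one formula $\varphi_r(x_1,\dots,x_r;y)$ for each arity $r$, with all $x_i$ of the same length $n$. A \emph{realization} of $\Pi$ assigns a parameter $a_S$ to each symbol and a tuple $b_v\in V^n$ to each point. When $S$ is read as $\varphi_r(x_1,\dots,x_r;a_S)$, the facts must hold, and the clauses must hold for \emph{all} values of their variables in $V^n$. A theory \emph{exhibits} $\Pi$ if some choice of formulas gives a realization.
\end{defn}

Finitely many formulas of one arity can be merged into one, using parameters to select among them. A \emph{morphism} of patterns sends symbols to symbols of the same arity and points to points, carrying facts to facts and clauses to clauses. It need not be injective. Realizations pull back along morphisms.

\begin{defn}
Let $P$ and $Q$ be finite patterns. The pattern $P[Q]$ has as points the pairs $(v,w)$ of a point of $P$ and a point of $Q$. Each \emph{fibre} $\{v\}\times Q$ carries a copy of $Q$, with its own copies of the symbols and clauses of $Q$. In addition $P[Q]$ has the symbols and clauses of $P$, and all facts $S((v_1,w_1),\dots,(v_r,w_r))$ such that $S(v_1,\dots,v_r)$ is a fact of $P$.

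A pattern $\Pi$ is \emph{self-similar} if $P[Q]$ has a morphism to $\Pi$ for all finite subpatterns $P,Q$ of $\Pi$.
\end{defn}

\begin{defn}
A clause is \emph{negative} if all its atoms are negated. It is \emph{definite} if it has the form $\alpha_1\wedge\dots\wedge\alpha_s\to\alpha$, where every variable of the atom $\alpha$ occurs in one of the atoms $\alpha_i$. A pattern is \emph{Horn} if it has finitely many definite clauses and all its other clauses are negative. It is \emph{bounded} if the number of variables in a clause is bounded.
\end{defn}

There is no bound on the number of atoms in a clause.

\begin{exam}\label{chain}
Take one binary symbol $S$, the points $i<\omega$, and the facts $S(i,j)$ for $i<j$. With the clause forbidding a directed $n$-cycle, this pattern expresses SOP$_n$. With the clauses of asymmetry and transitivity, it expresses the strict order property. Whatever the clauses, the pattern is self-similar: order the points of $P[Q]$ lexicographically and send every symbol to $S$.
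\end{exam}

Let $\Pi^\omega$ be obtained from $\Pi$ by replacing each point $v$ with points $(v,i)$ for $i<\omega$. The symbols and clauses are unchanged, and the facts are all lifts of facts of $\Pi$. The projection $\Pi^\omega\to\Pi$ is a morphism.

\begin{defn}
A \emph{generic realization} of $\Pi$ in $T$ consists of $\cL$-formulas $\psi_r$, a small subspace $C$, parameters $c_S$ in $C$, and tuples $b_{v,i}\in V^d$, such that
\begin{enumerate}
\item the family $(b_{v,i})$ is independent over $C$ and satisfies the facts of $\Pi^\omega$;
\item every clause holds at every tuple that is independent over $C$.
\end{enumerate}
We allow $d=0$.
\end{defn}

We first show that a self-similar pattern cannot make use of a stable reduct.

\begin{lem}\label{wide}
Suppose that a complete theory has a stable reduct to a language $\cL'$ and exhibits a self-similar pattern $\Pi$. Then there are a small model $M$, a global $\cL'$-type $p$ that does not fork over $M$, and a realization of $\Pi^\omega$ whose points form a Morley sequence in $p$ over $M$ together with all the parameters $a_S$.
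\end{lem}

\begin{proof}
Fix formulas that realize $\Pi$. Let $\cK$ be the class of finite patterns with a morphism to $\Pi$. It is closed under disjoint unions and, by self-similarity, under $P[Q]$. Call a definable set $X\subseteq V^n$ \emph{wide} if every member of $\cK$ has a realization with all its points in $X$. Then $V^n$ is wide and $\emptyset$ is not. We use the following observation twice.
\begin{itemize}
\item[$(*)$] Suppose $Q$ has no realization with all its points in $Y$. Then in any realization of $P[Q]$, every fibre has a point outside $Y$. Any choice of one point from each fibre realizes $P$.
\end{itemize}

\underline{Step 1.} If $P$ has no realization in $X$ and $Q$ has none in $Y$, then by $(*)$ the pattern $P[Q]$ has none in $X\cup Y$. So the sets that are not wide form an ideal. Call a partial type wide if all finite conjunctions of its formulas are. A wide partial $\cL'$-type then extends to a wide complete $\cL'$-type over any larger set, and unions of chains of wide types are wide.

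Stability rules out a forking chain of length $(|\cL'|+\aleph_0)^+$. Hence there are a small model $M$ and a wide complete $\cL'$-type $p_0$ over $M$ with no wide forking extension. Let $p$ be its global non-forking extension, which is definable over $M$. If $\eta(x,c)$ is an $\cL'$-formula outside $p$, then $p_0\cup\{\eta(x,c)\}$ is not wide.

\underline{Step 2.} Fix $P\in\cK$ with points $v_1,\dots,v_s$, and a finite set $\Delta$ of $\cL'(M)$-formulas. We seek a realization $(\vec a,b_1,\dots,b_s)$ of $P$ in which each $b_j$ agrees with $p$ on all instances of $\Delta$ over $\vec a\,b_{<j}$. Since $p$ is definable, the lemma then follows by compactness.

Let $z$ be a tuple of variables as long as $\vec a\,b_1\dots b_s$. Let $\eta(x,z)$ be the $\cL'(M)$-formula saying that $x$ disagrees with $p$ on some instance of $\Delta$ with parameters from $z$. No instance $\eta(x,c)$ belongs to $p$. So for every $c$ there are $\pi\in p_0$ and $Q\in\cK$ such that $Q$ has no realization in $\pi(x)\wedge\eta(x,c)$.

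For fixed $\pi$ and $Q$, this is an $M$-definable condition on $c$. By saturation, finitely many pairs $(\pi,Q)$ suffice for all $c$. Taking a conjunction and a disjoint union, one pair suffices. Now realize $P[Q]$ inside $\pi$, and let $\vec a$ be the parameters of the symbols of $P$. By $(*)$ we can choose $b_1,\dots,b_s$ successively, with $b_j$ in the fibre of $v_j$ and $\neg\eta(b_j,\vec a\,b_{<j})$. Here we pad the parameter tuple with elements of $M$.
\end{proof}

\begin{prop}\label{generic}
If $T^G$ exhibits a self-similar pattern $\Pi$, then $\Pi$ has a generic realization in $T$.
\end{prop}

\begin{proof}
Apply Lemma \ref{wide} with $\cL'=\cL_1$.

\underline{Step 1.} Let $b\models p|M$ and let $e\in V^d$ be a basis of $\vect{Mb}$ over $M$. By Lemma \ref{closed}, $e=f(b)$ for an $\cL_1(M)$-definable function $f$, and $b=\ell(e)$ for an affine map $\ell$ over $M$. Replace the points and the type $p$ by their images under $f$. Replace $\varphi_r$ by $\varphi_r(\ell(x_1),\dots,\ell(x_r);y)$, adding the parameters of $\ell$ to each $a_S$. Since the clauses do not use equality, we still have a realization. Now $p$ satisfies the hypothesis of Lemma \ref{morley}.

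\underline{Step 2.} Fix $r$ and any parameter $a$, and put $B=\vect{Ma}\subseteq\dcl_1(Ma)$. By Lemma \ref{morley} and Proposition \ref{types}, the $\cL_G$-type over $B$ of a realization of $p^{(r)}|B$ is determined by its $\cL$-type over $B$. By compactness there are an $\cL$-formula $\psi$, an $\cL_1(M)$-formula $\theta$ and an $\cL_1(M)$-definable function $t$ such that
\[\theta(\vec x,a)\in p^{(r)}\quad\text{and}\quad\models\forall\vec x\,\bigl(\theta(\vec x,a)\to(\varphi_r(\vec x;a)\leftrightarrow\psi(\vec x;t(a)))\bigr).\]
As $p^{(r)}$ is definable over $M$, this is an $M$-definable condition on $a$. So finitely many triples $(\psi,\theta,t)$ suffice for all $a$, and we merge the formulas $\psi$ into one formula $\psi_r$.

Let $C$ be the closure of $M$ together with all the $a_S$. For each symbol $S$ we have found $c_S$ in $C$ such that
\begin{equation}\label{agree}
\varphi_r(\vec x;a_S)\leftrightarrow\psi_r(\vec x;c_S)\qquad\text{for all }\vec x\models p^{(r)}|C.
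\end{equation}

\underline{Step 3.} The points form a Morley sequence over $C$, so they are independent over $C$ by Lemma \ref{morley}. By \eqref{agree} they satisfy the facts for the formulas $\psi_r$.

Suppose that a tuple $(x_1,\dots,x_m)$, independent over $C$, violates a clause for the formulas $\psi_r$. By Lemmas \ref{morley} and \ref{shift}, its $\cL$-type over $C$ has a realization that satisfies $p^{(m)}|C$. The arguments of each atom are distinct variables, so \eqref{agree} applies to each atom. Hence the clause also fails for the formulas $\varphi_r$, a contradiction.
\end{proof}

\begin{rem}\label{indep}
We may also apply Lemma \ref{wide} to $T$ and its reduct to $\cL_0$, and carry out Step 1 with $\spn(Mb)$ in place of $\vect{Mb}$. It follows that if $T$ exhibits a self-similar pattern, then it has a realization whose points are independent over the parameters.
\end{rem}

\section{Preservation of Horn patterns: NSOP$_n$, NSOP and $n$-dependence}\label{sec:preservation}

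We now make the clauses of a generic realization hold at all tuples. The first step replaces a point by several points in general position. It extends the argument of Ramsey recorded in \cite[Section 5]{BDV}, where a variable is replaced by many distinct ones.

\begin{lem}\label{definite}
If a Horn pattern has a generic realization in $T$, then it has one in which the definite clauses hold at all tuples.
\end{lem}

\begin{proof}
Given a finite set $\Lambda$ of nonzero linear forms in $d$ variables and a finite set $C_0\subseteq C$, call $(x_1,\dots,x_s)\in(V^d)^s$ \emph{free} if
\[\lambda_1(x_1)+\dots+\lambda_s(x_s)\notin C_0\quad\text{for all }\lambda_i\in\Lambda\cup\{0\},\text{ not all zero}.\]
Subtuples and permutations of free tuples are free, and so are tuples independent over $C$. By compactness, we can choose $\Lambda$ and $C_0$ so that each of the finitely many definite clauses holds at all free tuples.

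Let $m$ bound the number of variables in these clauses, and fix $N>|C_0|(|\Lambda|+1)^m$. Call $X\in(V^d)^N$ \emph{separated} if each $\lambda\in\Lambda$ takes $N$ distinct values on the entries of $X$. A free tuple of length less than $m$ can be extended to a free tuple by an entry of any separated $X$. Indeed, there are fewer than $N$ new inequations, and each excludes at most one entry.

Let $S^*(X_1,\dots,X_r)$ say that all $X_i$ are separated, and that $S(x_1,\dots,x_r)$ holds for every free tuple in which each $x_i$ is an entry of $X_i$. These relations are instances of one $\cL$-formula for each arity, with parameters in $C$.

Suppose the hypotheses of a definite clause hold for the starred relations at $X_1,\dots,X_s$. Then all $X_i$ are separated. Take any free choice of entries for the variables of the conclusion, and extend it to a free choice for all the variables. The hypotheses hold at this choice for the original relations, and hence so does the conclusion. Thus the starred conclusion holds.

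If a negative clause failed for the starred relations at a tuple independent over $C$, it would fail for the original relations at the tuple of first entries, which is also independent. Finally, grouping $(b_{v,i})_{i<\omega}$ into consecutive blocks of length $N$ gives the required points.
\end{proof}

Negative clauses need another idea, since their exceptional sets may be unions of unboundedly many hyperplanes. We use that the whole family of points can be translated in a generic direction without changing its type.

\begin{lem}\label{negative}
If a bounded Horn pattern has a generic realization in $T$, then $T$ exhibits it.
\end{lem}

\begin{proof}
Take a generic realization as in Lemma \ref{definite}. Let $m$ bound the number of variables in a clause and put $n=md$. For $y\in V^n=(V^d)^m$, write $y^1,\dots,y^m$ for its blocks.

Let $B_v=(b_{v,1},\dots,b_{v,m})\in V^n$. Fix a point $v_0$ and put $y_v=B_v-B_{v_0}$. Then $B_{v_0}$ is independent over the span $C'$ of $C$ and all the $y_v$. Choose realizations $e_0,\dots,e_n$ of $\tp_\cL(B_{v_0}/C')$ that are jointly independent over $C$. For each $j$ we have
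\begin{equation}\label{translate}
\tp_\cL\bigl((y_v+e_j)_v/C\bigr)=\tp_\cL\bigl((B_v)_v/C\bigr).
\end{equation}

\textbf{Claim.} For every $z\in V^n$, some $z+e_j$ is independent over $C$.

Otherwise there are nonzero linear forms $\lambda_0,\dots,\lambda_n$ in $n$ variables with $\lambda_j(z+e_j)\in C$. They satisfy a nontrivial relation $\sum_j\alpha_j\lambda_j=0$. Then $\sum_j\alpha_j\lambda_j(e_j)\in C$, which contradicts the independence of the $e_j$.

Let $S^\#(z_1,\dots,z_r)$ say that
\[S\bigl((z_1+e_j)^{i_1},\dots,(z_r+e_j)^{i_r}\bigr)\quad\text{for all }j\leq n\text{ and all }i_1,\dots,i_r\leq m.\]
Again these relations are instances of one $\cL$-formula for each arity. By \eqref{translate}, the tuples $y_v$ satisfy the facts of $\Pi$.

For a definite clause, fix $j$ and a block for each variable of the conclusion, and choose blocks arbitrarily for the other variables. The clause holds at all tuples for the relations $S$, so it holds for the relations $S^\#$.

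Suppose a negative clause fails for the relations $S^\#$ at $z_1,\dots,z_m$, where we add dummy variables if needed. Apply the Claim to $z=(z_1^1,z_2^2,\dots,z_m^m)$. For some $j$, the tuple $((z_1+e_j)^1,\dots,(z_m+e_j)^m)$ is independent over $C$. The clause fails at this tuple for the relations $S$, a contradiction.
\end{proof}

\begin{thm}\label{main}
Let $\Pi$ be a self-similar bounded Horn pattern. Then $T^G$ exhibits $\Pi$ if and only if $T$ does.
\end{thm}

\begin{proof}
If $T^G$ exhibits $\Pi$, apply Proposition \ref{generic} and Lemma \ref{negative}. The converse holds because $T$ is a reduct of $T^G$.
\end{proof}

We now apply the theorem. The definitions of the properties below are collected in \cite[Section 2]{Kim} and \cite{DM}. For SOP$_r$ see \cite{Mu}, for PM see \cite{Ba}, and for BTP we use the original definition in \cite{KR}.

\begin{cor}
Each of the following properties holds for $T^G$ if and only if it holds for $T$:
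\begin{enumerate}
\item NSOP, NSOP$_n$ for integers $n\geq3$, and NSOP$_r$ for reals $r\geq3$;
\item NIP$_k$ (that is, $k$-dependence) and NFOP$_k$, for $k\geq1$;
\item NPM and NPM$^{(k)}$, for $k\geq2$;
\item simplicity, NSOP$_1$, NTP$_1$, NTP$_2$, NATP, NCTP, NBTP, NWP and NGP.
\end{enumerate}
\end{cor}

\begin{proof}
In each case we show that the property fails exactly when the theory exhibits some member of a family of self-similar bounded Horn patterns.

(1) For SOP and SOP$_n$, use Example \ref{chain}. The property SOP$_r$ asks for a definable relation that has an infinite chain and contains no homomorphic image of a certain infinite directed graph. By compactness the relation then omits a finite subgraph, and this is one negative clause.

(2) For IP$_k$, take the points $\omega$ and two $k$-ary symbols $S_s,S'_s$ for each $s\subseteq\omega^k$, with the clause $\neg(S_s(\vec x)\wedge S_s'(\vec x))$. A tuple of distinct points satisfies $S_s$ if it lies in $s$, and $S'_s$ otherwise. For FOP$_k$, use only the sets $s=\{\vec\imath:i_k\leq f(i_1,\dots,i_{k-1})\}$ with $f:\omega^{k-1}\to\omega$. To pass between these patterns and the usual definitions, concatenate the $k$ witnessing sequences in one direction, and split $\omega$ into residue classes modulo $k$ in the other.

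If the points of $P$ and $Q$ are below $N$, send $(v,w)$ to $Nv+w$. For IP$_k$ this clearly extends to a morphism. For FOP$_k$, a function $f$ used in $P$ becomes $(Nv_i+w_i)_i\mapsto Nf(\vec v)+N-1$. A function $f$ used in the fibre of $v$ becomes $(Nv+w_i)_i\mapsto Nv+f(\vec w)$.

(3) Consider the finite patterns with unary symbols and negative clauses in one variable, in which the facts about a point never violate a clause. This class is closed under $P[Q]$, so the disjoint union of its members is self-similar. This union expresses PM. For PM$^{(k)}$, allow only clauses with $k$ atoms.

(4) Each property is given by an index set $J$, a family of finite ``consistent'' subsets and a family of finite ``inconsistent'' subsets, the latter possibly depending on an integer $k$. The pattern has a unary symbol for each $j\in J$, a point for each consistent set, and a negative clause for each inconsistent set.

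For self-similarity, fix a finite $J_0\subseteq J$. It suffices to find a map $f:J_0\to J$, and a map $g_X:J_0\to J$ for each nonempty consistent $X\subseteq J_0$, with two properties. All these maps must preserve inconsistent sets, and $f(X)\cup g_X(Y)$ must be consistent whenever $Y\subseteq J_0$ is. The following choices work.
\begin{itemize}
\item For TP, SOP$_1$, TP$_1$ and BTP, the consistent sets are paths or left-leaning paths. Let $f=\mathrm{id}$ and $g_X(\nu)=\eta\cc\nu$, where $\eta$ is the last element of $X$.
\item For TP$_2$ and for grids, $J=\omega^2$. Let $f=\mathrm{id}$ and $g_X(i,j)=(i+N,j+N)$ for a large $N$.
\item For ATP, let $f(\nu)=0\cc\nu$ and $g_X(\nu)=1\cc\nu$.
\item For CTP, let $f(i_1,\dots,i_n)=(1,i_1,1,\dots,i_n,1)$. Let $g_X(\nu)=\xi\cc0\cc\nu$, where $\xi\cc1$ is the image under $f$ of the lexicographically first element of the descending comb $X$.
\item For weaves, $J=(2^2)^\omega$. Choose $N$ so that restriction to $N$ is injective on $J_0$. Let $f(\nu)=\nu|_N\cc(0,0)^\omega$ and $g_X(\nu)=\eta|_N\cc(1,0)\cc\nu$, where $\eta$ is the lexicographically last element of the right-$1$-comb $X$.\qedhere
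\end{itemize}
\end{proof}

For patterns in one variable, which is the setting of \cite{Sh}, we get an exact criterion with no restriction on the signs in the clauses.

\begin{cor}\label{unary}
Let $\Pi$ be self-similar, with unary symbols and clauses in one variable. Then $T^G$ exhibits $\Pi$ if and only if $\Pi$ has a generic realization in $T$. In particular, the answer depends neither on $R$ nor on the completion.
\end{cor}

\begin{proof}
One direction is Proposition \ref{generic}. Given a generic realization, use (D) to choose $c\in V^d$ independent over $C+W$. Let $\rho(x)=x$ for $x\in G^d$ and $\rho(x)=0$ otherwise, and read $S(x)$ as $\psi_1(c+\rho(x);c_S)$. The tuple $c+\rho(x)$ is always independent over $C$, so all clauses hold. By (C), each $\tp_\cL(b_{v,0}/C)$ is realized in $c+G^d$, and this provides the points.
\end{proof}

\textbf{Question.} If a pattern as in Corollary \ref{unary} has a generic realization in $T$, must $T$ exhibit it? We also do not know whether Theorem \ref{main} holds with infinitely many definite clauses, and we make no claim about patterns that are not self-similar.

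\section{Examples: two patterns that are not preserved}\label{sec:examples}

In this section $\FF=\mathbb C$ and $R=\mathbb Z$. By axiom (B), three distinct elements of $G$ never satisfy $u-w=\lambda(v-w)$ with $\lambda\notin\mathbb Q$. Both examples use a theory $T$ in which a clause can fail only on configurations containing such a triple. We construct these theories by the following standard argument.

\begin{lem}\label{companion}
Let $T_0$ be a universal theory of vector spaces with additional relations. Assume that the zero space carries exactly one model, and that every model has a proper extension to a model. Assume also that for each quantifier-free $\chi(x,\vec y)$ there is a quantifier-free $\chi^*(\vec y)$ such that, for all $A\models T_0$ and $\vec b\in A$,
\[A\models\chi^*(\vec b)\iff\chi(x,\vec b)\text{ has a solution outside $A$ in some model of $T_0$ extending $A$}.\]
Then there is a complete theory $T\supseteq T_0$ that eliminates quantifiers and $\exists^\infty$ and satisfies $\acl=\spn$. Moreover, every small model of $T_0$ extending a subspace $C$ of the monster model embeds into the monster model over $C$.
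\end{lem}

\begin{proof}
Add to $T_0$ the axioms $\forall\vec y\,(\chi^*(\vec y)\to\exists^{\geq n}x\,\chi(x,\vec y))$. They hold in existentially closed models of $T_0$, by applying the hypothesis $n$ times. Let $B$ be a small subspace of a saturated model, and let $B\oplus\FF a$ be a model of $T_0$ extending $B$. By the axioms, the quantifier-free type of $a$ over $B$ has infinitely many realizations. This gives the embedding property and, by back-and-forth, quantifier elimination and completeness. It also gives $\acl=\spn$. Finally, $\chi(x,\vec b)$ has infinitely many solutions exactly when $\chi^*(\vec b)$ holds.
\end{proof}

To check the hypothesis, we may assume that $\chi$ completely describes the equalities and relations among finitely many terms. For $x\notin A$, every linear relation among these terms is either false or equivalent to a linear condition on $\vec b$.

\subsection*{A choice function on triangles}

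Let $\zeta$ be a primitive cube root of unity. Call $(x,y,z)$ \emph{good} if its entries are distinct, $x+\zeta y+\zeta^2z\neq0$ and $x+\zeta^2y+\zeta z\neq0$. This is invariant under cyclic rotation, and every triple of distinct elements of $G$ is good.

Let $T_0$ say that a ternary relation $\mathrm{Ch}$ holds only of good triples, and holds of exactly one of the three rotations of each good triple. A choice made on some rotation classes always extends to all of them. So $\chi^*$ only has to say that $\chi$ is coherent, agrees with $A$, and respects the axioms on its finitely many terms. Let $T$ be given by Lemma \ref{companion}.

Let $\Pi$ have binary symbols $E,N$, a ternary symbol $S$, the points $\omega$, and the facts $N(i,j)$ for $i<j$. Its clauses say that $E$ is symmetric and transitive, that $E$ and $N$ are disjoint, and that
\begin{gather*}
\neg\bigl(S(x,y,z)\wedge S(y,z,x)\bigr),\\
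E(x,y)\vee E(y,z)\vee E(z,x)\vee S(x,y,z)\vee S(y,z,x)\vee S(z,x,y).
\end{gather*}
It is self-similar as in Example \ref{chain}. It has finitely many clauses, and only the last one is neither negative nor definite.

\begin{prop}
$T^G$ exhibits $\Pi$ and $T$ does not.
\end{prop}

\begin{proof}
Let $\rho$ be the identity on $G$ and zero elsewhere. In $T^G$, read $E$, $N$ and $S$ as the preimages under $\rho$ of $=$, $\neq$ and $\mathrm{Ch}$. This realizes $\Pi$.

Suppose $T$ exhibits $\Pi$. By Remark \ref{indep}, Ramsey's theorem and compactness, we may assume that the relations are defined over a small subspace $C$, and that $b_0,b_1\in V^d$ are independent over $C$, have the same type over $C$, and satisfy $N(b_0,b_1)$.

Form $B=C\oplus\spn(u)\oplus\spn(w)$ with new independent $d$-tuples $u,w$. Let $\sigma$ be the linear map that fixes $C$ and $u$ and multiplies $w$ by $\zeta$. It cyclically permutes the tuples $y_i=u+\zeta^iw$ for $i<3$, and any two of these are independent over $C$. Give each $C+\spn(y_i)$ the structure of $C+\spn(b_0)$.

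We can extend $\mathrm{Ch}$ to $B$ so that it is $\sigma$-invariant. Indeed, the triples $(x,\sigma x,\sigma^2x)$ and $(x,\sigma^2x,\sigma x)$ are never good, so a rotation class of good triples that is fixed by $\sigma$ is fixed pointwise. It therefore suffices to choose in one remaining class from each $\sigma$-orbit and transport the choice. Embed $B$ over $C$. By quantifier elimination, the three rotations of $(y_0,y_1,y_2)$ have the same type over $C$. The two displayed clauses then force $E(y_0,y_1)$.

Now adjoin a new independent $d$-tuple $z$ to $C+\spn(b_0,b_1)$. Give both $(b_0,z)$ and $(b_1,z)$ the structure of $(y_0,y_1)$ over $C$. These prescriptions agree on their overlaps, so they extend to a model of $T_0$, which we embed over $C+\spn(b_0,b_1)$. We get $E(b_0,z)$ and $E(b_1,z)$, hence $E(b_0,b_1)$. This contradicts $N(b_0,b_1)$.
\end{proof}

\subsection*{Directed cycles inside cliques}

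Consider structures with a symmetric irreflexive relation $\sim$ and a binary relation $\to$ contained in $\sim$. A \emph{bad cycle} of length $s\geq2$ is a directed cycle $x_1\to\dots\to x_s\to x_1$ whose vertices are pairwise $\sim$-related. Let $\cA$ be the class of finite structures with no bad cycle. It is closed under substructures and free amalgamation, so the following applies to it.

\begin{fact}[Ne\v set\v ril--R\"odl \cite{NR}]\label{ramsey}
Let $A,D$ be linearly ordered members of a free amalgamation class of finite relational structures, and let $k<\omega$. There is a linearly ordered member $D'$ of the class such that, for every $k$-colouring of the copies of $A$ in $D'$, some copy of $D$ has all its copies of $A$ in one colour.
\end{fact}

Fix algebraically independent $t_0,t_1,\ldots\in\mathbb C$, and let
\[\Lambda_s=\Bigl\{\frac{t_i-t_k}{t_j-t_k}:i,j,k<2s\text{ distinct}\Bigr\}.\]
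Let $T_0$ be the theory of vector spaces with relations $\sim$ and $\to$ as above, in which every bad cycle of length $s$ contains distinct $u,v,w$ with $u-w\in\Lambda_s\cdot(v-w)$.

If $\chi(a,\vec b)$ holds in an extension of $A$ with $a\notin A$, then it holds in $A\oplus\FF a$ equipped only with the relations of $A$ and those asserted by $\chi$. In that structure, a bad cycle not contained in $A$ consists of values of the terms of $\chi$. So being a model of $T_0$ is a quantifier-free condition on $\vec b$. Let $T$ be given by Lemma \ref{companion}.

Let $\Pi$ have binary symbols $E$ and $S$. Its points and facts are given by the disjoint union of the members of $\cA$, with $E$ for $\sim$ and $S$ for $\to$. For each $s\geq2$ it has the negative clause forbidding a bad cycle of length $s$. Thus $\Pi$ is Horn but not bounded.

The class $\cA$ is closed under lexicographic products. Indeed, a bad cycle in a product either lies in a fibre or projects to a nontrivial closed directed walk in a clique, and such a walk contains a bad cycle. Hence $\Pi$ is self-similar.

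\begin{prop}
$T^G$ exhibits $\Pi$ and $T$ does not.
\end{prop}

\begin{proof}
Since $\Lambda_s\cap\mathbb Q=\emptyset$, there is no bad cycle in $G$. Placing the points of $\Pi$ on a basis gives a model of $T_0$, and by (C) it embeds with that basis inside $G$. So the restrictions of $\sim$ and $\to$ to $G$ realize $\Pi$.

Suppose $T$ exhibits $\Pi$. By Remark \ref{indep}, we may use quantifier-free formulas $\varphi_E(x,y)$ and $\varphi_S(x,y)$ over a small subspace $C$, and points in $V^d$ that are independent over $C$. Each term in these formulas has the form $\lambda(x)+\mu(y)+c$. Let $L$ be the number of terms, and let $\FF_0$ be the field generated by the coefficients of the forms $\lambda,\mu$. As $\FF_0$ is finitely generated, we can choose $m>\max(2L,3)$ such that $t_m,\dots,t_{2m-1}$ are linearly independent over $\FF_0$.

\underline{Step 1.} Let $Z$ be the ordered structure on $\{0,\dots,m-1\}$ in which all pairs are $\sim$-related and the arrows are $i\to i+1$ modulo $m$. Its proper substructures lie in $\cA$. Let $D$ be an ordered member of $\cA$ containing all of them. Colour the pairs of points of $\Pi$ by the truth values of finitely many formulas over $C$, and apply Fact \ref{ramsey} to $D$ once for each type of ordered pair in $Z$. By compactness we obtain complete types $q_{ij}(x_i,x_j)$ over $C$, for $i<j<m$, such that
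\begin{itemize}
\item for each $k<m$, the union of the $q_{ij}$ with $i,j\neq k$ is realized by a tuple independent over $C$;
\item the $q_{ij}$ contain $\varphi_E(x_i,x_j)$ for all $i\neq j$, and $\varphi_S(x_i,x_j)$ whenever $i\to j$ in $Z$.
\end{itemize}
Since $m\geq4$, the first item shows that the $q_{ij}$ agree on their common variables.

\underline{Step 2.} Let $A=C\oplus\spn(x_0,\dots,x_{m-1})$, where the $x_i$ are now independent $d$-tuples. Give $A$ the relations prescribed by the $q_{ij}$ and no others. The \emph{support} of $\sum_i\lambda_i(x_i)+c$ is $\{i:\lambda_i\neq0\}$. If two elements are related, the union of their supports has size at most two. Let $Y\subseteq A$ be the finite set of values of our terms at the pairs $(x_i,x_j)$ with $i\neq j$.

Let $A'=C\oplus\spn(e)$ for one independent $d$-tuple $e$. Define a linear map $\rho:A\to A'$ over $C$ by $\rho(x_i)=t_{m+i}e$. By the choice of $m$, it is injective on $Y\cup C$. Equip $A'$ with the images of the relations of $A$ on $Y$ and of those on $C$, and no others.

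\underline{Step 3.} We claim that $A'\models T_0$. A bad cycle inside $C$ contains a triple as required. Any other bad cycle lies in $\rho(Y)$, so it is the image of a bad cycle $\Gamma\subseteq Y$ of $A$, say of length $s$.

Suppose first that some index $k$ occurs in no support in $\Gamma$. By Step 1, the subspace of $A$ omitting $x_k$ maps into $V$ by an injective linear map that preserves $\sim$ and $\to$. So $\Gamma$ contains a triple as required by $T_0$, and so does $\rho(\Gamma)$.

Otherwise every index occurs. As $\Gamma$ is a clique and $m\geq3$, no element of $\Gamma$ has a support of size two. Hence $s\geq m$, and for each $i$ the cycle has an element $\lambda(x_i)+c$ with $\lambda\neq0$. There are at most $L$ possible pairs $(\lambda,c)$ and $m>2L$, so three indices $i,j,k$ give the same pair. The three images
\[t_{m+i}\lambda(e)+c,\qquad t_{m+j}\lambda(e)+c,\qquad t_{m+k}\lambda(e)+c\]
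form a triple with ratio in $\Lambda_m\subseteq\Lambda_s$. This proves the claim.

\underline{Step 4.} Embed $A'$ into $V$ over $C$. The map $\rho$ preserves and reflects equality, $\sim$ and $\to$ on $Y$. So the tuples $t_{m+i}e$ satisfy the same instances of $\varphi_E$ and $\varphi_S$ as the $x_i$. They therefore violate the clause of $\Pi$ for cycles of length $m$, a contradiction.
\end{proof}

\end{document}
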